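\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defithm}[thm]{Definition -- Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Ma}{\overline{M}_{0,a}}
\newcommand{\Jc}{J^\complement}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Pointed curves of genus zero and limits of\\
quiver moduli spaces: a short proof}
\author{Claude}
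\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blume and Hille that, over any base
scheme, the Grothendieck-Knudsen, Losev-Manin and Hassett moduli spaces of
pointed curves of genus zero are inverse limits of moduli spaces of quiver
representations. One computation at a wall determines the geometric points
of the limit and bounds its tangent spaces. Zariski's main theorem then
gives the isomorphism.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper concerns a description, due to Blume and Hille \cite{BH21}, of
moduli spaces of pointed curves of genus zero by means of two quivers.
The quiver $Q_n$ has $n$ sources of dimension $1$ and one sink of dimension
$2$. The quiver $P_n$ has $n$ sources and two sinks, all of dimension $1$.
In both, one arrow leads from each source to each sink. Geometric invariant
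theory (GIT) attaches a moduli space $\M^\theta(Q)$ to every weight $\theta$,
and variation of the weight makes these spaces an inverse system.

\medskip

The limits of the two systems are the Losev-Manin and the
Grothendieck-Knudsen moduli spaces, see corollary \ref{cor:main}:

\medskip
\noindent
{\bf Theorem} (\cite{BH21}){\bf.} {\it Over every base scheme}
\[
\overline{L}_n\;\cong\;\varprojlim_\theta\,\M^\theta(P_n),
\qquad\qquad
\overline{M}_{0,n}\;\cong\;\varprojlim_\theta\,\M^\theta(Q_n).
\]

We deduce both from the statement for Hassett moduli spaces, in which the
weights are normalised by $\sum_i\theta_i=2$, see theorem \ref{thm:main}:

\medskip
\noindent
{\bf Theorem} (\cite{BH21}){\bf.} {\it Let $a\in\Q^n$ with $0<a_i\leq1$ and
$\sum_ia_i>2$. Over every base scheme}
\[
\Ma\;\cong\;\varprojlim_{\theta<a}\M^\theta(Q_n).
\]

The difficulty is that an inverse limit of varieties may have nilpotents
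and extra components. Blume and Hille overcome it by describing the
functors of points of both sides through equations in products of
projective lines, and then matching the two systems of equations.
We look only at the points of the limit $X$ with values in an algebraically
closed field $k$ and in the dual numbers over $k$. There are three steps:

\smallskip
\noindent
\ -- Retracting a curve onto its components defines a morphism
$\Phi\colon\Ma\to X$. It is bijective on $k$-points, because crossing a wall
in the weight space amounts to passing through a node of the curve
(propositions \ref{prop:morphism} and \ref{prop:points}).

\noindent
\ -- At a curve with $\delta$ nodes, whose components $D$ carry $m_D$ nodes
and marked points, the tangent space of $X_k$ has dimension at most
$\delta+\sum_D(m_D-3)=n-3$ (proposition \ref{prop:tangent}).

\noindent
\ -- Hence $X_k$ is smooth, and the finite birational morphism $\Phi_k$ is an
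isomorphism. Since $\Ma$ is flat over $\Z$, the morphism $\Phi$ is an
isomorphism as well.

\medskip

The first two steps rest on the same computation, lemma \ref{le:wall}.
We need no equations for moduli spaces of curves (such as those of
\cite{GHP88}, \cite{BB11} and \cite[4.2]{BH21}), no relations between
components which do not meet, and no Chow or Hilbert quotients. The theorem
on fine moduli spaces for general quivers over schemes, which serves as a
tool in \cite{BH21}, is neither used nor reproved. Besides general scheme
theory and GIT over a field we quote two results: the invariants of vectors
under $\SL(2)$ are generated by determinants \cite{DP76}, and $\Ma$ exists as
a connected smooth projective scheme over $\Z$ \cite{Ha03}.

\medskip

Several ingredients have earlier sources. Over the complex numbers
Kapranov \cite{Ka93} identified $\overline{M}_{0,n}$ with a Chow quotient,
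mapped it to the GIT quotients and matched trees with decompositions of the
hypersimplex. The Chow quotient is treated in all characteristics in
\cite{GG14}. For weighted curves, morphisms to GIT quotients are in
\cite[section 8]{Ha03}, and decompositions of the polytope $\{\theta<a\}$ are
in \cite{Al08}. A Chow quotient is irreducible by construction and in general
differs from the full limit, see \cite{Th99} and, for nine points in the
plane, \cite{HHH26}. In \cite[5.4]{GS11} the induced morphism is used,
assuming the F-conjecture, to identify certain Hassett spaces with the
normalisation of a limit of $\SL(3)$-quotients. Our last step is of the same
kind, and the tangent space bound makes normalisation unnecessary.

From \cite{BH21} we take the comparison of $P_n$ with $Q_{n+2}$, the
observations in lemmas \ref{le:w} and \ref{le:constant} (for the latter see
also \cite[Prop.\ 3.10]{HHH26}), and the use of cross-ratios as functions on
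the quotient at a wall. All of these are proved below.

\bigskip

{\it Outline of the paper.}
Section \ref{sec:quiver} defines the inverse systems and reduces everything
to the quiver $Q_n$ over $\Z$. Section \ref{sec:conf} studies the
configurations of points in $\PP^1$ that make up a point of the limit.
Section \ref{sec:curves} carries out the three steps.

\bigskip

{\it Notations and conventions.}
Throughout, $S$ is a nonempty base scheme, $k$ is an algebraically closed
field of any characteristic, and $k[\varepsilon]$ is the ring of dual numbers.
For $J\subseteq\{1,\ldots,n\}$ and $\theta\in\Q^n$ we put
$\theta(J)=\sum_{i\in J}\theta_i$, and $\Jc$ is the complement of $J$.
As in \cite{BH21}, $\theta<a$ means that $\theta_i\leq a_i$ for all $i$ and
$\theta\neq a$. Invariance always refers to group schemes.

\section{Inverse systems of moduli spaces of quiver representations}
\label{sec:quiver}

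\subsection{Semi-invariants and change of the base scheme}

\begin{defi}
(a) A point of the representation space $R(Q_n)=(\A^2_S)^n$ is a tuple of
vectors $v_1,\ldots,v_n$. Weights are normalised to take the value $-1$ at the
sink, so they are the points of the hypersimplex
\[\textstyle
\Delta(2,n)=\{\theta\in\Q^n\:|\:0\leq\theta_i\leq1,\;\sum_i\theta_i=2\}.
\]
Let $N\geq0$ be an integer such that $N\theta$ is integral.
A {\it semi-invariant} of weight $N\theta$ is an $\SL(2)$-invariant polynomial
which is homogeneous of degree $N\theta_i$ in $v_i$ for each $i$. Under
$\GL(2)$ it transforms by $\det^N$.

(b) The space $R(P_n)$ has coordinates $\alpha_i,\beta_i$ for the two arrows
leaving the $i$-th source. Weights are the rational tuples
$(\eta_1,\eta_2,\theta_1,\ldots,\theta_n)$ with sum $0$ and
$\eta_j\leq0\leq\theta_i$. A {\it semi-invariant} for an integral weight is a
polynomial which is homogeneous of degree $-\eta_1$ in the $\alpha$'s, of
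degree $-\eta_2$ in the $\beta$'s and of degree $\theta_i$ in
$(\alpha_i,\beta_i)$.

(c) For either quiver $Q$, the {\it moduli space} $\M^\theta(Q)$ is $\Proj_S$
of the algebra of semi-invariants of the weights $N\theta$, graded by $N$.
The quotient morphism to $\M^\theta(Q)$ is defined on the {\it semistable
locus} $R^\theta(Q)$, where one of these semi-invariants with $N>0$ does not
vanish. If $R^\theta(Q)\subseteq R^\tau(Q)$, then
$\varphi_{\theta,\tau}\colon\M^\theta(Q)\to\M^\tau(Q)$ denotes the unique
morphism compatible with the quotient morphisms. These morphisms form the
inverse system.
\end{defi}

Scaling a weight by a positive number changes nothing, and the weight $0$
contributes only the final object $S$. We abbreviate
$\M^\theta=\M^\theta(Q_n)$, $R^\theta=R^\theta(Q_n)$ and $p_{ij}=\det(v_i,v_j)$.
By King's criterion \cite[Prop.\ 3.1]{Ki94}, a point of $R(Q_n)$ over $k$
is $\theta$-semistable if and only if
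\begin{equation}\label{eq:king}\textstyle
\theta_i=0\;\text{ whenever }v_i=0,\qquad
\sum_{v_i\in\ell}\theta_i\leq1\;\text{ for every line }\ell\subset k^2.
\end{equation}

\begin{prop}\label{prop:basechange}
For any set of weights in $\Delta(2,n)$ the limit of the $\M^\theta$ over $\Z$
is a projective scheme over $\Z$, and the limit over $S$ is its base change.
\end{prop}
\begin{proof}
For a commutative ring $A$ let $B_A$ be the algebra of $\SL(2)$-invariant
polynomials in $v_1,\ldots,v_n$ over $A$. The first fundamental theorem
\cite[section 3]{DP76} states that the $p_{ij}$ generate $B_A$. So
$B_\Z\otimes A\to B_A$ is surjective. It is injective because $B_\Z$ is a
saturated subgroup of the polynomial ring, hence a direct summand in each
degree. Therefore $\M^\theta$, $R^\theta$ and the quotient morphisms commute
with base change. By Gordan's lemma the algebra defining $\M^\theta$ is
generated by finitely many monomials in the $p_{ij}$, so $\M^\theta$ is
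projective.

Condition (\ref{eq:king}) depends only on which vectors vanish and which are
proportional, and the same patterns occur over every $k$. So there are only
finitely many loci $R^\theta$, and the inclusions between them do not depend
on $S$. Thus the limit is a closed subscheme of a finite product of spaces
$\M^\theta$, and the whole system, together with its limit, commutes with
base change.
\end{proof}

A violation of (\ref{eq:king}) persists under small changes of the weight.
Hence
\begin{equation}\label{eq:near}
R^\theta\subseteq R^\tau\quad\text{for all $\theta$ sufficiently close to
a given $\tau$.}
\end{equation}
For $a\in\Q^n$ with $0<a_i\leq1$ and $\sum_ia_i>2$ we put
$P(a)=\{\theta\in\Delta(2,n)\:|\:\theta<a\}$.

\subsection{Reduction from $P_n$ to $Q_{n+2}$}

\begin{prop}\label{prop:Pn}
Let $a=(1,1,\frac1{n+1},\ldots,\frac1{n+1})\in\Q^{n+2}$. Over every $S$ the
limit of all $\M^\theta(P_n)$ is isomorphic to the limit of the
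$\M^\theta(Q_{n+2})$ for $\theta\in P(a)$.
\end{prop}
\begin{proof}
Index the sources of $Q_{n+2}$ by $0,\infty,1,\ldots,n$. For $\theta\in P(a)$
let $\hat\theta=(\theta_0-1,\theta_\infty-1,\theta_1,\ldots,\theta_n)$. This is
a weight for $P_n$, and every weight for $P_n$ has a positive multiple of
this form. Writing $v_i=\alpha_iv_0+\beta_iv_\infty$, that is
$\alpha_i=p_{i\infty}/p_{0\infty}$ and $\beta_i=p_{0i}/p_{0\infty}$, we identify
the open set $\{p_{0\infty}\neq0\}$ with $\GL(2)\times R(P_n)$.

On this set the functions transforming by $\det^N$ are
$F=p_{0\infty}^N\,g(\alpha,\beta)$ with $g$ a polynomial. Comparing degrees,
$F$ has weight $N\theta$ if and only if $g$ has weight $N\hat\theta$. In this
case, for $N>0$, the total degree of $g$ is $N(\theta_1+\ldots+\theta_n)<N$, so
$F$ is a polynomial divisible by $p_{0\infty}$. Hence $g\mapsto F$ is an
isomorphism of the graded algebras of semi-invariants, and
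$R^\theta(Q_{n+2})=\GL(2)\times R^{\hat\theta}(P_n)$. The resulting
isomorphisms $\M^\theta(Q_{n+2})\cong\M^{\hat\theta}(P_n)$ are compatible with
the quotient morphisms and so identify the two systems.
\end{proof}

\section{Configurations in $\PP^1$ and points of the limit}
\label{sec:conf}

From now on we fix $a$ and write $X=\varprojlim_{\theta\in P(a)}\M^\theta$ for
the limit over $\Z$. Let $P^\circ\subseteq P(a)$ be given by $0<\theta_i<a_i$
for all $i$. It contains $2a/\sum_ia_i$. We call $\theta$ {\it generic} if
$\theta\in P^\circ$ and $\theta(J)\neq1$ for all $J$. Generic weights are dense
in $P(a)$, so by (\ref{eq:near}) a point $x=(x_\theta)_\theta$ of $X$ is
determined by its components at generic weights.

\subsection{Stable configurations}

\begin{defi}
A {\it configuration} over a scheme $Y$ is a point $z\in(\PP^1)^n(Y)$.
Isomorphisms of configurations are given by $\PGL(2)(Y)$. The {\it blocks}
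of a configuration over $k$ are the classes of indices under the relation
$z_i=z_j$. A block $J$ is {\it heavy} if $a(J)>1$, otherwise {\it light}.
\end{defi}

Choosing nonzero vectors, we regard a configuration over $k$ as a
representation. By (\ref{eq:king}) it is $\theta$-semistable if and only if
$\theta(J)\leq1$ for all blocks $J$. For $\theta\in P^\circ$ it is
$\theta$-stable if and only if all these inequalities are strict
\cite[Prop.\ 3.1]{Ki94}, and then it has at least three blocks. For generic
$\theta$ the two notions agree. Over a scheme $Y$ they are tested at geometric
points. A $\theta$-semistable $z$ defines a point $[z]_\theta\in\M^\theta(Y)$,
which does not depend on the local choices of vectors and is unchanged by
isomorphisms. We have $\varphi_{\theta,\tau}([z]_\theta)=[z]_\tau$.

In the rest of this section $A$ is $k$ or $k[\varepsilon]$.

\begin{lemma}\label{le:charts}
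Let $\tau\in P^\circ$.\\
{\rm(a)} For a triple $I$ of distinct indices let
$U_I\subseteq(\PP^1_k)^{n-3}$ be the open set of $\tau$-stable configurations
whose points indexed by $I$ are $0,1,\infty$. Then $z\mapsto[z]_\tau$ is an
open embedding $U_I\to\M^\tau_k$.\\
{\rm(b)} If $z$ is $\tau$-stable and $z'$ is $\tau$-semistable over $A$, and
$[z]_\tau=[z']_\tau$, then $z\cong z'$.\\
{\rm(c)} If $\tau$ is generic, every point of $\M^\tau(A)$ is of the form
$[z]_\tau$.
\end{lemma}
\begin{proof}
The semi-invariants of weight $N\tau$ are the invariant sections of
$\OO(N\tau_1,\ldots,N\tau_n)$, so $\M^\tau_k$ is a GIT quotient of
$(\PP^1_k)^n$ by $\PGL(2)$. By \cite[Thm.\ 1.10]{MFK} each invariant open
subset of the stable locus is the full preimage of an open subscheme of
$\M^\tau_k$, which is its geometric quotient. Apply this to the subset where
the points indexed by $I$ are distinct, which is $\PGL(2)\times U_I$.
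This gives (a). These subsets cover the stable locus and $A$ is local,
so (b) and (c) follow.
\end{proof}

\begin{lemma}\label{le:w}
A configuration $z$ over $k$ is stable for some generic weight if and only
if $w(z)>2$, where $w(z)$ is the sum of $\min\{1,a(J)\}$ over its blocks $J$.
\end{lemma}
\begin{proof}
If $z$ is stable for a generic $\theta$, add up the inequalities
$\theta(J)<\min\{1,a(J)\}$. Conversely, give each block $J$ the total weight
$\frac{2}{w(z)}\min\{1,a(J)\}$, distributed in proportion to the $a_i$. This
weight lies in $P^\circ$ and makes $z$ stable, and so does a generic weight
close to it.
\end{proof}

\subsection{Crossing walls}

We say that a configuration $z$ over $A$ {\it occurs} in $x\in X(A)$ if there
is a generic $\theta$ such that $z$ is $\theta$-stable and
$x_\theta=[z]_\theta$.

\begin{lemma}\label{le:constant}
If $z$ occurs in $x\in X(A)$, then $x_\tau=[z]_\tau$ for every
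$\tau\in P^\circ$ for which $z$ is semistable.
\end{lemma}
\begin{proof}
Start at a generic $\theta$ with $x_\theta=[z]_\theta$ and move along the
segment to $\tau$. The configuration $z$ is stable for all weights on the
segment except possibly $\tau$. Only finitely many of these weights are not
generic, and between them the semistable locus is constant. By
(\ref{eq:near}) the equality $x_\sigma=[z]_\sigma$ passes from a generic weight
$\sigma$ to the next non-generic weight $\rho$. If $\rho\neq\tau$, take a generic
$\sigma'$ just beyond $\rho$ and write $x_{\sigma'}=[z']_{\sigma'}$. Then
$[z']_\rho=x_\rho=[z]_\rho$, so $z'\cong z$ by lemma \ref{le:charts}.(b), and we
can continue.
\end{proof}

Let $z$ occur in $x\in X(k)$ and let $\xi\in X(A)$ reduce to $x$. By lemmas
\ref{le:charts} and \ref{le:constant} a lift of $z$ to $A$ occurs in $\xi$,
and it is unique up to isomorphism. We denote it by $z^\xi$.

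\begin{lemma}\label{le:wall}
Let $z$ occur in $x\in X(k)$ and let $J$ be a heavy block of $z$.\\
{\rm(a)} Up to isomorphism exactly one configuration $y$ occurring in $x$ has
$\Jc$ as a block. This block is heavy.\\
{\rm(b)} There is a regular function $t$ near $x$ on $X_k$ with $t(x)=0$ and the
following property. If $\xi\in X(k[\varepsilon])$ reduces to $x$ and $t(\xi)=0$,
then the points of $z^\xi$ indexed by $J$ coincide, and so do the points of
$y^\xi$ indexed by $\Jc$.
\end{lemma}
\begin{proof}
As $z$ is stable for a generic $\theta$, we have $a(\Jc)>\theta(\Jc)>1$. Define
$\tau\in P^\circ$ by $\tau_i=a_i/a(J)$ and $\tau_j=a_j/a(\Jc)$. Here and below
$i$ runs through $J$ and $j$ through $\Jc$. Then $\tau(J)=\tau(\Jc)=1$, so $z$
is $\tau$-semistable. Choose a generic $\theta'$ with $\theta'(J)>1$, so close
to $\tau$ that $R^{\theta'}\subseteq R^\tau$ and $\theta'(K)<1$ for all
$K\subsetneq J$. Write $x_{\theta'}=[y]_{\theta'}$.

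A configuration which occurs in $x$ and has the block $\Jc$ has at least two
further blocks. It is therefore $\theta'$-stable, and isomorphic to $y$ by
lemmas \ref{le:constant} and \ref{le:charts}.(b). For (a) it remains to show
that $\Jc$ is a block of $y$.

Let $\xi\in X(A)$ reduce to $x$. By lemma \ref{le:constant} we have
$[z^\xi]_\tau=\xi_\tau=[y^\xi]_\tau$. For sufficiently divisible $N>0$ the
product
\[\textstyle
F=\prod_{i\in J,\;j\in\Jc}\;p_{ij}^{\,N\tau_i\tau_j}
\]
is a semi-invariant of weight $N\tau$. It does not vanish at $z$. So $x_\tau$
lies in the affine open set $\{F\neq0\}\subseteq\M^\tau$, and $F$ does not
vanish at $y$ either. Thus all these $p_{ij}$ are units at $z^\xi$ and at
$y^\xi$. Fix $i_0\in J$ and $j_0\in\Jc$. After a change of coordinates in each
of the two configurations,
\[
z^\xi_i=(b_i:1),\quad z^\xi_j=(1:c_j),\qquad
y^\xi_i=(b'_i:1),\quad y^\xi_j=(1:c'_j),
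\]
with $b_{i_0}=c_{j_0}=b'_{i_0}=c'_{j_0}=0$. The cross-ratio
$f_{ij}=p_{ii_0}p_{j_0j}/(p_{ij_0}p_{i_0j})$ has weight $0$ and its denominator
divides $F^2$, so it is a regular function on $\{F\neq0\}\subseteq\M^\tau$.
Evaluating it at $\xi_\tau$ in two ways gives
\begin{equation}\label{eq:wall}
b_ic_j\;=\;f_{ij}(\xi_\tau)\;=\;b'_ic'_j.
\end{equation}
Some $c_{j_1}$ is a unit, because $z$ has at least three blocks. Some
$b'_{i_1}$ is a unit, because $y$ is $\theta'$-stable and $\theta'(J)>1$. The
indices $i_1,j_1$ can be chosen depending only on $x$. Let $t$ be the pullback
of $f_{i_1j_1}$ to $X_k$. If $t(\xi)=0$, then (\ref{eq:wall}) for $(i_1,j_1)$
gives $b_{i_1}=c'_{j_1}=0$. Now (\ref{eq:wall}) for $(i,j_1)$ and $(i_1,j)$
gives
\[
b_i=0\quad\text{for all }i\in J,\qquad c'_j=0\quad\text{for all }j\in\Jc.
\]
For $\xi=x$ all $b_i$ vanish, as $J$ is a block of $z$. Hence $t(x)=0$, all
$c'_j$ vanish, and $\Jc$ is a block of $y$. This completes (a), and the case
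$A=k[\varepsilon]$ is (b).
\end{proof}

\section{Moduli spaces of pointed curves as limits}
\label{sec:curves}

\subsection{Hassett moduli spaces and the morphism to the limit}

\begin{defi}
Let $C$ be a nodal tree of projective lines over $k$ with smooth marked
points $s_1,\ldots,s_n$. It is {\it $a$-stable} if $a(J)\leq1$ whenever the
points $(s_i)_{i\in J}$ coincide, and if every component $D$ satisfies
\begin{equation}\label{eq:stable}\textstyle
\#\{\text{nodes on }D\}+\sum_{s_i\in D}a_i\;>\;2.
\end{equation}
\end{defi}

\begin{defithm} {\rm(\cite[Thm.\ 2.1]{Ha03}).}
Flat proper families of curves with $n$ sections and $a$-stable geometric
fibres have a fine moduli space, the Hassett moduli space $\Ma$. It is
connected, and it is smooth and projective over $\Z$.
\end{defithm}

The moduli space over $S$ is $\Ma\times S$. Since $\Ma$ is connected and has
$\Q$-points, Stein factorisation shows that its geometric fibres are
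connected, hence integral. The space $M_{0,n}$ of $n$ distinct points in
$\PP^1$ is open in $\Ma$ and thus dense in every fibre. So the fibres have
dimension $n-3$.

For a component $D\cong\PP^1$ of $C$, the {\it retraction} $C\to D$ collapses
each branch attached to $D$ to its point of attachment. Let $z_D$ be the
configuration formed by the images of the marked points.

\begin{lemma}\label{le:curve}
Let $C$ be $a$-stable.\\
{\rm(a)} The positions of the heavy blocks of $z_D$ are exactly the nodes on
$D$. The two components through a node have complementary blocks there.\\
{\rm(b)} Each $z_D$ is stable for some generic weight.\\
{\rm(c)} For each $\theta\in P(a)$ some $z_D$ is $\theta$-semistable.
\end{lemma}
\begin{proof}
(a) The block at a node consists of the marked points beyond it. Each side of
a node contains a component with only one node, and by (\ref{eq:stable}) the
marked points on such a component have total weight $>1$. Blocks at smooth
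points of $C$ are light by definition.

(b) By (a) the left side of (\ref{eq:stable}) is $w(z_D)$. Apply lemma
\ref{le:w}.

(c) Orient each edge of the dual tree towards a side of $\theta$-weight $\geq1$.
A finite oriented tree has a vertex $D$ without outgoing edges. The blocks of
$z_D$ at nodes then satisfy $\theta(J)\leq1$, and the others satisfy
$\theta(J)\leq a(J)\leq1$.
\end{proof}

\begin{prop}\label{prop:morphism}
There is a morphism $\Phi\colon\Ma\to X$ such that on geometric points
\begin{equation}\label{eq:Phi}
\Phi(C)_\theta=[z_D]_\theta\quad\text{whenever $z_D$ is $\theta$-semistable.}
\end{equation}
\end{prop}
\begin{proof}
Let $U\to\Ma$ be the smooth locus of the universal curve. A geometric point
of $U$ is a curve $C$ with a smooth point, which singles out a component $D$.
The pullback of the universal curve to $U$ has a tautological section
$\sigma$. On each fibre, $\OO(\sigma)$ is the pullback of $\OO_D(1)$ under the
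retraction. As the collapsed branches are trees of lines, it has $h^0=2$ and
$h^1=0$. By cohomology and base change it defines, locally on $U$, a morphism
to $\PP^1$ which is the retraction on each fibre. The images of the marked
points form a configuration with fibres $z_D$, defined locally on $U$ and
unique up to isomorphism.

On the open set $U^\theta\subseteq U$ where it is $\theta$-semistable we obtain
a morphism $U^\theta\to\M^\theta$. The smooth morphism $U^\theta\to\Ma$ is
surjective by lemma \ref{le:curve}.(c). The two induced morphisms from the
reduced scheme $U^\theta\times_{\Ma}U^\theta$ to the separated scheme
$\M^\theta$ agree at the geometric points over $M_{0,n}$, where $D=C$. These
are dense, so the morphisms are equal. Flat descent yields
$\Phi_\theta\colon\Ma\to\M^\theta$ satisfying (\ref{eq:Phi}). In the same way
$\varphi_{\theta,\tau}\circ\Phi_\theta=\Phi_\tau$ holds on $M_{0,n}$ and hence
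everywhere.
\end{proof}

By (\ref{eq:Phi}) and lemma \ref{le:curve}.(b),(c), the configurations
occurring in $\Phi(C)$ are, up to isomorphism, exactly the $z_D$.

\subsection{Points and tangent spaces of the limit}

\begin{prop}\label{prop:points}
The map $\Phi\colon\Ma(k)\to X(k)$ is bijective.
\end{prop}
\begin{proof}
Let $x\in X(k)$. Take a line $D_0$ carrying a configuration that occurs in $x$.
For each heavy block $J$ of it take a new line, carrying the configuration
with the block $\Jc$ from lemma \ref{le:wall}.(a), and glue the position of
$\Jc$ to the position of $J$. Repeat this on each new line for all heavy blocks
except the one by which it was attached. On a line attached at $J$ the blocks
other than $\Jc$ are proper subsets of $J$, as there are at least two of them.
So the process ends, with a tree $C$ of lines whose nodes are the positions of
the heavy blocks.

To place $s_i$, start on $D_0$ and, as long as the block containing $i$ is
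heavy, pass to the line attached at this block. This path leads away from
$D_0$ and ends at a light block. Let $s_i$ be the position of that block.
Then $s_i$ lies on the branch attached at $J$ if and only if $i\in J$, so the
configuration carried by a component $D$ is $z_D$. The marked points are
smooth, and coinciding ones lie in a light block. The left side of
(\ref{eq:stable}) is $w(z_D)$, which exceeds $2$ by lemma \ref{le:w}. Thus $C$
is $a$-stable. For generic $\theta$ choose $D$ such that $z_D$ is
$\theta$-semistable. Then $\Phi(C)_\theta=[z_D]_\theta=x_\theta$ by lemma
\ref{le:constant}. Hence $\Phi(C)=x$.

Now let $C'$ be any $a$-stable curve with $\Phi(C')=x$. The configurations
occurring in $x$ are those of the components of $C'$, so $D_0$ with its
configuration can be identified with a component of $C'$. By lemma
\ref{le:curve}.(a) and the uniqueness in lemma \ref{le:wall}.(a), the gluing
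steps on a component add exactly its remaining neighbours in $C'$, at the
correct nodes and with their configurations. Therefore $C'\cong C$ as pointed
curves.
\end{proof}

\begin{prop}\label{prop:tangent}
For every $x\in X(k)$ we have $\dim T_xX_k\leq n-3$.
\end{prop}
\begin{proof}
Write $x=\Phi(C)$, where $C$ has $\delta$ nodes and hence $\delta+1$
components. For each component $D$ choose a generic $\theta_D$ for which $z_D$
is stable, and let $T_D$ be the tangent space of $\M^{\theta_D}_k$ at
$x_{\theta_D}$. The projections give a linear map
\[\textstyle
T_xX_k\;\to\;\bigoplus_DT_D,\qquad
\xi\;\mapsto\;\big([z_D^\xi]_{\theta_D}\big)_D.
\]
It is injective: for each generic $\theta$ some $z_D$ is $\theta$-semistable,
and then $\xi_\theta=[z_D^\xi]_\theta$ by lemma \ref{le:constant}.

Let $T'_D\subseteq T_D$ consist of the deformations of $z_D$ in which each heavy
block moves as a single point. Such a deformation moves
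$m_D=\#\{\text{nodes on }D\}+\#\{i\:|\:s_i\in D\}$ points. In a chart $U_I$
of lemma \ref{le:charts} three of them are fixed and the others are free. So
$T'_D$ is a linear subspace of dimension $m_D-3$.

At a node joining $D$ and $D'$, lemma \ref{le:wall} applies with $z=z_D$ and
$y=z_{D'}$ and gives a linear form $dt$ on $T_xX_k$. By part (b) of that lemma
the common kernel of these $\delta$ forms is mapped into $\bigoplus_DT'_D$.
Since $\sum_Dm_D=n+2\delta$, we get
\[\textstyle
\dim T_xX_k\;\leq\;\delta+\sum_D(m_D-3)
\;=\;\delta+(n+2\delta)-3(\delta+1)\;=\;n-3.\qedhere
\]
\end{proof}

\subsection{Hassett, Losev-Manin and Grothendieck-Knudsen moduli spaces as limits}

\begin{thm}\label{thm:main}
Let $a\in\Q^n$ with $0<a_i\leq1$ and $\sum_ia_i>2$. Over every base scheme,
$\Phi$ induces an isomorphism
\[
\Ma\;\cong\;\varprojlim_{\theta<a}\M^\theta(Q_n).
\]
\end{thm}
\begin{proof}
We first work over $k$. The morphism $\Phi_k$ of projective $k$-schemes is
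bijective on $k$-points by proposition \ref{prop:points}, hence finite and
surjective. So $X_k$ is irreducible of dimension $n-3$. By proposition
\ref{prop:tangent} its local rings at closed points are regular. In particular
$X_k$ is reduced and normal. For generic $\theta$ the composition
$(M_{0,n})_k\to X_k\to\M^\theta_k$ is an open embedding by lemma
\ref{le:charts}.(a), so $\Phi_k$ is birational. A finite birational morphism
of varieties with normal target is an isomorphism.

Thus $\Phi$ is an isomorphism on all fibres over $\Spec\Z$. By
\cite[IV, (17.9.5)]{EGA}, a morphism between schemes of finite presentation
over a base is an isomorphism if it is one on all fibres and its source is
flat over the base. Hence $\Phi$ is an isomorphism over $\Z$, and proposition
\ref{prop:basechange} gives the result over every base scheme.
\end{proof}

\begin{cor}\label{cor:main}
Over every base scheme there are isomorphisms
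\[
\overline{L}_n\;\cong\;\varprojlim_\theta\,\M^\theta(P_n)\quad(n\geq1),
\qquad\quad
\overline{M}_{0,n}\;\cong\;\varprojlim_\theta\,\M^\theta(Q_n)\quad(n\geq3).
\]
\end{cor}
\begin{proof}
For $a=(1,\ldots,1)$ we have $\Ma=\overline{M}_{0,n}$ and $P(a)=\Delta(2,n)$.
For the weight $a$ of proposition \ref{prop:Pn}, a component with only one node
must contain $s_0$ or $s_\infty$. So the $a$-stable curves are the chains with
$s_0,s_\infty$ at the two ends and smooth points
$s_1,\ldots,s_n\neq s_0,s_\infty$, at least one of them on each component.
This is the moduli problem defining $\overline{L}_n$ (\cite{LM00}, see also
\cite[6.4]{Ha03}). Now apply theorem \ref{thm:main} and proposition
\ref{prop:Pn}.
\end{proof}

\end{document}
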